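# Large scale dynamics and giant fluctuations of a school of Persistent Turning Walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies $N$ Persistent Turning Walkers, each of which bends its path towards the mean heading of its neighbours within a distance of order $\varepsilon$. The aim is to obtain the macroscopic behaviour of the school directly from the stochastic differential system, whenever the uniform school is linearly stable. Two time scales are examined. On the hydrodynamic scale, the empirical measure converges to the solution of the system derived formally by Degond and Motsch, as long as this solution is smooth, provided $N\varepsilon^9\gg\log N$. On the diffusive scale, when $\varepsilon$ is a small negative power of $N$, the number of individuals in a region obeys a central limit theorem with standard deviation of order $\sqrt N/\varepsilon$ instead of $\sqrt N$. These are the giant number fluctuations predicted by the linear Toner–Tu theory. We also show that stability always holds when the perception radius is large, and that persistent turning can destroy it when the radius is small.

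## 1. Introduction

This paper studies a population of interacting Persistent Turning Walkers (PTW). Such a walker moves in the plane at constant speed, and the curvature of its path is an Ornstein–Uhlenbeck process. The model was fitted to fish trajectories in [Ga]. Degond and Motsch [DM1] proved that an isolated walker is diffusive at large scales, and named the interacting population as the next problem. In [DM3] they added an alignment rule, which gives the PTWA model, and obtained a hyperbolic system for the density and the heading of the school. Their derivation involves two formal limits: the number $N$ of individuals tends to infinity, and the ratio $\varepsilon$ of microscopic to macroscopic scales tends to zero.

We first justify the two limits together, for the original model, with $\varepsilon$ as small as a power of $N$. We then go beyond the law of large numbers and determine the density fluctuations of a uniform school. They exceed those of independent walkers by a factor $1/\varepsilon$. Both results assume only that the uniform school is linearly stable, and we prove that this assumption holds for some parameters and fails for others.

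The first part of the proof is deterministic. The heading is not conserved, and the free energy dissipated by alignment is not preserved by transport. We construct instead a Lyapunov functional for each wave vector, and quantize this family along the macroscopic solution. The resulting estimate tolerates an arbitrary small error in the direction towards which the walkers steer.

The second part is probabilistic. Coupling of trajectories would lose a factor $e^{C/\varepsilon}$. We split the population into two halves, which by exchangeability have nearly the same local heading. Girsanov's theorem then allows us to steer everybody by the first half, and this makes the second half conditionally independent. The discontinuity of the interaction causes no difficulty in this argument.

For a single walker, an invariance principle was proved in [CCM]. The macroscopic system first appeared in [DM2] for the Vicsek model, and its local well-posedness is in [DLMP]. For Vicsek models, mean-field limits at fixed $\varepsilon$ are proved in [BCC, BDM]. The kinetic-to-macroscopic limit is treated in [JXZ], under the constraint that the kinetic flux equals the limiting one, which makes the equation linear. Stability below or near the onset of order is studied in [BF, MSW]. A hydrodynamic limit for a lattice model with weak alignment is obtained in [Er]. Giant number fluctuations were predicted from phenomenological equations [TT, TTR] and are seen in simulations [CGGR]. Instabilities due to turning inertia appear in the continuum theories of [YM, Da]. We know of no earlier proof of the PTWA limit, even at the kinetic level, nor of giant fluctuations for an off-lattice system of aligning particles.

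Several of our tools are borrowed. The scaling is a moderate interaction in the sense of [Oe]. We use the expansion method of [Ca], long wave perturbation theory as in [EP], the hypocoercive corrector of [DMS], compensating terms as in [SK], and the wave packets of [CF]. The splitting combines the double sample of [VC] with a change of measure, in the spirit of the partial Girsanov transforms of [JTT].

Section 2 presents the model and the results. Section 3 studies the linearized operator, and section 4 the kinetic equation. The hydrodynamic limit is proved in section 5 and the fluctuation theorem in section 6. Section 7 examines the stability assumption, and section 8 concludes. Auxiliary proofs are given in appendices A, B and C.

## 2. The PTWA model: presentation and main results

Positions lie in $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, whose Lebesgue measure is normalized to one. We identify $\mathbb R^2$ with $\mathbb C$ and write $\tau(\theta)=e^{i\theta}$. Fix $\lambda,\alpha,R>0$. A walker $Z=(X,\Theta,K)$ is *steered by* an angle field $\varphi(t,x)$ if
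$$
dX=\tau(\Theta)dt,\quad d\Theta=\frac K\varepsilon dt,\quad dK=\frac\lambda\varepsilon\big(\sin(\varphi(t,X)-\Theta)-K\big)dt+\alpha\sqrt{\frac2\varepsilon}\,dB_t. \tag{2.1}
$$
Let $w_\varepsilon$ be the uniform probability density on the disc $|x|<\varepsilon R$. For a measure $f$ on phase space we write $f(\Phi)=\int\Phi\,df$, and define the local density and flux by
$$
W[f](x)=(\rho[f],J[f])(x)=\int w_\varepsilon(x-x')\,(1,\tau(\theta'))\,f(dx'd\theta'd\kappa').
$$
The PTWA model consists of $N$ walkers with independent Brownian motions, all steered by
$$
\varphi^N=\arg J^N,\qquad (\rho^N,J^N)=W[f^N],\qquad f^N=\frac1N\sum_{i=1}^N\delta_{Z_i},
$$
with $\arg 0=0$. This is the model of [DM3] in macroscopic variables. The steering is a bounded drift acting on the same variable as the noise. By Girsanov's theorem, a weak solution exists and is unique in law, for this and for any other non-anticipating field.

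Put $\beta=\lambda^2/\alpha^2$ and $\sigma^2=\alpha^2/\lambda$. The equilibrium with heading zero is the probability density
$$
\mu(\omega,\kappa)\propto\exp\big(\beta\cos\omega-\kappa^2/2\sigma^2\big).
$$
Let $\mathcal H=L^2(\mu)$, with product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$ and mean $\langle\cdot\rangle$. We set $s=\sin\omega$, $\partial=\partial_\kappa$, $\partial^*=-\partial_\kappa+\kappa/\sigma^2$, and
$$
\mathcal A=-\kappa\partial_\omega+\lambda s\,\partial-\alpha^2\partial^*\partial .
$$
Let $\psi$ be the mean-zero solution of $\mathcal A^*\psi=-s$, which is the generalized collision invariant of [DM3]. Define
$$
D=\langle\psi,s\rangle,\qquad c_1=\langle\cos\omega\rangle,\qquad c_2=D^{-1}\langle\psi,s\cos\omega\rangle,\qquad c_0=(c_1/\beta)^{1/2}.
$$
The constant $D>0$ is the transverse diffusion coefficient of a walker steered in a fixed direction. The macroscopic system for the density $\rho$ and the heading $\Omega=\tau(\vartheta)$ is
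$$
\partial_t\rho+c_1\nabla\cdot(\rho\Omega)=0,\qquad \rho(\partial_t\vartheta+c_2\Omega\cdot\nabla\vartheta)+\beta^{-1}\Omega^\perp\cdot\nabla\rho=0. \tag{2.2}
$$
The associated local equilibrium is $f^0=\rho\,\mu(\theta-\vartheta,\kappa)$.

Perturbations $\mu h\,e^{ik\cdot x/\varepsilon}$ of the uniform school $\rho=1$, $\vartheta=0$ are governed at the linear level by $\varepsilon\partial_th=L_kh$, where
$$
L_k=\mathcal A(I-m(k)P)-ik\cdot\tau(\omega).
$$
Here $P$ is the orthogonal projector on $s$, and $m(k)$ is the average of $e^{-ik\cdot x}$ over the disc $|x|<R$.

**Hypothesis 2.1** (linear stability). *For every $k\ne0$, all eigenvalues $z$ of $L_k$ satisfy $\operatorname{Re}z<0$. Moreover, for some $c>0$, they satisfy $\operatorname{Re}z\le-c|k|^2$ when $|k|\le c$.*

Our first result is the hydrodynamic limit.

**Theorem 2.1.** *Assume Hypothesis 2.1. Let $(\rho,\Omega)$ be a $C^\infty$ solution of (2.2) on $[0,T]\times\mathbb T^2$ with $\rho>0$. Let the $Z_i(0)$ be independent with law $f^0(0)$. There are $c,C>0$ such that, if $N\geq2$, $\varepsilon\le c$ and $N\varepsilon^9\ge C\log N$, then for each $t\le T$ and each Borel function $\Phi$ with $|\Phi|\le1$,*
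$$
|f^N(t)(\Phi)-f^0(t)(\Phi)|+\|\rho^N(t)-\rho(t)\|_\infty+\|J^N(t)-c_1\rho\Omega(t)\|_\infty\le C\varepsilon
$$
*with probability at least $1-\exp(-cN\varepsilon^9)$.*

To describe the fluctuations, we introduce the matrix
$$
A(\xi)=\begin{pmatrix}c_1\xi_1&c_0\xi_2\\c_0\xi_2&c_2\xi_1\end{pmatrix}.
$$
If $\xi_2\ne0$, it has distinct eigenvalues $c_\pm(\xi)$, and $L_{\varepsilon\xi}$ has two eigenvalues
$$
-i\varepsilon c_\pm(\xi)-\varepsilon^2\nu_\pm(\xi)+O(\varepsilon^3)
$$
(see section 3.2). Under Hypothesis 2.1, the damping rates $\nu_\pm$ are positive. They are homogeneous of degree two.

**Theorem 2.2.** *Assume Hypothesis 2.1, and let $\varepsilon=N^{-\gamma}$ with $0<\gamma<1/54$. Start the walkers independently from the uniform school. Let $U\subset\mathbb T^2$ be a Lipschitz domain and $N_U(t)$ the number of walkers in $U$. For each $t>0$,*
$$
\frac{\varepsilon}{\sqrt N}\big(N_U(t/\varepsilon)-N|U|\big)
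$$
*converges in law to a centred Gaussian variable of variance $\sum_{\xi\in\mathbb Z^2,\ \xi_2\ne0}|\widehat{1_U}(\xi)|^2\,\Xi(\xi,t)$, where*
$$
\Xi(\xi,t)=\frac{c_0^4}{D}\,\frac{\xi_2^2}{(c_1-c_2)^2\xi_1^2+4c_0^2\xi_2^2}\,\sum_\pm\frac{1-e^{-2\nu_\pm(\xi)t}}{\nu_\pm(\xi)}. \tag{2.3}
$$

The variance is positive unless $1_U$ is independent of $x_2$. As $t\to\infty$, the structure factor $\Xi$ tends to a function homogeneous of degree $-2$. In terms of the microscopic density $n=N\varepsilon^2$, the fluctuations of $N_U$ are of order $N/\sqrt n$. They thus scale like the mean rather than like its square root, as the linear theory of [TT, TTR] predicts in the plane.

The last theorem concerns the hypothesis itself.

**Theorem 2.3.** *(i) For all $\lambda,\alpha>0$ there is $R_0$ such that Hypothesis 2.1 holds for every $R\ge R_0$.*

*(ii) Let $\lambda<(\sqrt{17}-3)/4$. If $\alpha$ is small enough, there is $R_1>0$ such that, for $R<R_1$ and all small $k_1\ne0$, the operator $L_{(k_1,0)}$ has an eigenvalue with positive real part.*

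Theorems 2.1 and 2.2 are therefore unconditional for $R\ge R_0$, whatever the noise and the relaxation rate. Below, $c$ and $C$ denote positive constants independent of $N$ and $\varepsilon$.

## 3. The linearized operator

### 3.1 Functional setting

Let $\mathcal S$ be the Fréchet space of functions whose derivatives of all orders lie in $\mathcal H$. We write $\partial_\omega^*=-\partial_\omega+\beta s$. Parity refers to the reflection $(\omega,\kappa)\to(-\omega,-\kappa)$, which commutes with $\mathcal A$ and $P$. Direct computation gives
$$
\operatorname{Re}\langle\mathcal Ah,h\rangle=-\alpha^2|\partial h|^2,\qquad\lambda\partial^*\cos\omega=-\beta\mathcal As,\qquad|s|=c_0. \tag{3.1}
$$

We use the standard hypoelliptic theory of the Langevin operator ([HN]; see [HP] for periodic potentials). The closures of $\mathcal A$ and $\mathcal A^*$ from $\mathcal S$ are mutually adjoint and generate contraction semigroups. With $\mathcal O=1-\partial_\omega^2+\partial^*\partial$, there is $r_0>0$ such that, for all $r\ge0$,
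$$
|\mathcal O^{r+r_0}h|\le C_r(|\mathcal O^r\mathcal Ah|+|\mathcal O^rh|)
$$
whenever the right side is finite. The same holds for $\mathcal A^*$.

Call $L=\mathcal A-ik\cdot\tau+F$ *admissible* if $F$ is a finite sum of operators $\langle\cdot,\chi\rangle\chi'$ with $\chi,\chi'\in\mathcal S$. By the above estimate, $L$ and $L^*$ have compact resolvents, and the graph norms of their powers define the topology of $\mathcal S$, locally uniformly in $k\in\mathbb C^2$ and $F$. In particular their Riesz projectors depend analytically on parameters as maps into $\mathcal S$.

Let $\mathcal C$ be the Banach space of bounded self-adjoint operators $Q$ such that $Q\mathcal A$, $Q\partial^*$ and $Q\partial_\omega^*$ extend to bounded operators. Inequalities between quadratic forms are understood on $\mathcal S$. The next two lemmas are proved in appendix A.

**Lemma 3.1.** *Let $L$ be admissible, with $k$ real and no eigenvalue in $\operatorname{Re}z\ge0$. There is $Q\in\mathcal C$ such that $I+Q\ge\frac12$ and $\operatorname{Re}\langle(I+Q)Lh,h\rangle\le-c|h|^2$.*

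This inequality persists under small bounded perturbations of $L$. It will be convenient to treat $m$ as a free parameter and to write $L_{k,m}=\mathcal A(I-mP)-ik\cdot\tau$.

**Lemma 3.2.** *For every $k_0>0$ there are $\eta,c>0$ and $Q_0,Q_1,Q_2\in\mathcal C$, independent of $R$, with the following property. For $|k|\ge k_0$, the operator $Q(k)=|k|^{-2}Q_0+|k|^{-4}(k_1Q_1+k_2Q_2)$ satisfies $I+Q(k)\ge\frac12$ and*
$$
\operatorname{Re}\langle(I+Q(k))L_{k,m}h,h\rangle\le-c|k|^{-2}|h|^2\qquad\text{if }|m||k|\le\eta .
$$

The Bessel function formula for $m$ gives, with absolute constants,
$$
|m(k)|\le\min\big(1,C(R|k|)^{-3/2}\big),\qquad1-m(k)\ge c\min(1,R^2|k|^2). \tag{3.2}
$$

### 3.2 Long waves

Let $-1\le m\le1$, and suppose $L_{0,m}h=zh$ with $h\ne0$ and $\operatorname{Re}z\ge0$. Put $g=(I-mP)h$. Then $\langle h,g\rangle\ge0$ and $\operatorname{Re}z\,\langle h,g\rangle=-\alpha^2|\partial g|^2$. Hence $g$ and $h$ depend on $\omega$ only. The equation $zh=-\kappa\partial_\omega g$ now forces $z=0$ and $g$ constant. So the kernel is spanned by $1$ if $m<1$, and by $1$ and $s$ if $m=1$.

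The case $m=0$ and the Fredholm alternative show that $\psi$ exists. It is real, odd, and belongs to $\mathcal S$. If $g\ne0$ is a real mean-zero function of $\omega$, then
$$
\langle(-\mathcal A)^{-1}g,g\rangle=\alpha^2|\partial\mathcal A^{-1}g|^2>0,
$$
because $\mathcal A$ maps functions of $\omega$ to functions odd in $\kappa$. For $g=s$ this number is $D$, which also equals $\alpha^2|\partial\psi|^2$. For $g=\cos\omega-c_1$ we call it $D'$.

The kernel of $L_{0,m}^*$ contains $1$, and also $\psi$ if $m=1$. Since $D\ne0$, the eigenvalue $0$ is semisimple. For $m=1$ its projector is
$$
\Pi h=\langle h\rangle+D^{-1}\langle h,\psi\rangle s .
$$
For $(k,m)$ near $(0,m_0)$, let $\Pi_{k,m}$ be the Riesz projector of the eigenvalues close to $0$. Applying Lemma 3.1 to $L_{0,m_0}-\Pi_{0,m_0}$, we obtain $S^\perp\in I+\mathcal C$, with $S^\perp\ge\frac12$, such that near $(0,m_0)$
$$
\operatorname{Re}\langle S^\perp L_{k,m}h,h\rangle\le-c|h|^2\qquad\text{if }\Pi_{k,m}h=0. \tag{3.3}
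$$

Near $(0,1)$, let $M(k,m)$ be the matrix of $L_{k,m}$ in the basis $e_1=\Pi_{k,m}1$, $e_2=\Pi_{k,m}s/c_0$. The dual basis $(e_1^*,e_2^*)$ of the range of $\Pi_{k,m}^*$ equals $(1,c_0\psi/D)$ at $(0,1)$. By reflection, the diagonal entries of $M$ are even in $k_2$ and the others are odd. Complex conjugation changes $k$ into $-k$. Omitting $m$ when $m=m(k)$, first order perturbation theory therefore gives
$$
M(k)=-iA(k)-\Gamma(k)+O(|k|^3), \tag{3.4}
$$
where $\Gamma$ is real and quadratic in $k$. The rates $\nu_\pm(\xi)$ are the diagonal entries of $\Gamma(\xi)$ in an orthonormal eigenbasis of $A(\xi)$.

### 3.3 A Lyapunov functional for all wave vectors

**Proposition 3.3.** *Under Hypothesis 2.1, there is $S(k)=I+Q(k)$, $k\in\mathbb R^2$, with $c\le S(k)\le C$ and*
$$
2\operatorname{Re}\langle S(k)L_kh,h\rangle=\langle V(k)h,h\rangle-2\alpha^2|\partial h|^2\le0. \tag{3.5}
$$
*Here $V(k)$ is bounded and self-adjoint. For every $j\ge0$, the derivative $(k^\perp\cdot\nabla_k)^j$ of $(1+|k|^2)^{1/2}Q$ lies in $W^{1,\infty}(\mathbb R^2;\mathcal C)$, and that of $V$ lies in $W^{2,\infty}$ for the operator norm.*

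In particular, $\|e^{rL_k}\|\le C$ for all $k$ and all $r\ge0$.

**Proof:** The equality in (3.5) defines a bounded $V$ for every $Q\in\mathcal C$. The inequalities are convex in $S$, so local constructions can be glued by a partition of unity. For large $k$ we use Lemma 3.2 and (3.2). Near any $k\ne0$, Lemma 3.1 provides a constant $S$.

Near $k=0$, let $y\in\mathbb C^2$ be the coordinates of $\Pi_kh$, let $h^\perp=h-\Pi_kh$, and set
$$
\langle S(k)h,h\rangle=y^*\Sigma(k)y+\langle S^\perp h^\perp,h^\perp\rangle .
$$
The second term is smooth in $k$ and is dissipated, by (3.3). It remains to find a Lipschitz Hermitian matrix $\Sigma=I+O(|k|)$ such that $\Sigma M+M^*\Sigma$ is nonpositive and of class $W^{2,\infty}$, with the same regularity for angular derivatives.

Suppose first $c_1\ne c_2$. Then $A(k)$ has distinct eigenvalues for $k\ne0$. The eigenprojectors $P_\pm$ of $M(k)$ are smooth functions of $(|k|,k/|k|)$, and are orthogonal at $|k|=0$. Take $\Sigma=\sum_\pm P_\pm^*P_\pm$. If $z_\pm$ are the eigenvalues of $M$, then
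$$
\Sigma M+M^*\Sigma=2\sum_\pm\operatorname{Re}z_\pm\,P_\pm^*P_\pm\le0 .
$$
This is $|k|^2$ times a smooth function of $(|k|,k/|k|)$, so it has the required regularity.

Suppose now $c_1=c_2$. By parity, the symmetric part of $\Gamma$ has diagonal entries $a_1k_1^2+a_2k_2^2$ and $d_1k_1^2+d_2k_2^2$, and off-diagonal entry $bk_1k_2$. Hypothesis 2.1 on the axis $k_2=0$ gives $a_1,d_1>0$. Off this axis the eigenvectors of $A$ are $(1,\pm1)$, and the hypothesis gives
$$
q:=\frac{a_2+d_2}{a_1+d_1}>0,\qquad b^2<q(a_1+d_1)^2 .
$$
Take $y^*\Sigma y=|y|^2+rk_2\operatorname{Im}(y_2\bar y_1)$. In the dissipation, up to $O(|k|^3)$, the added term replaces $(a_2,d_2)$ by $(a_2+rc_0/2,\,d_2-rc_0/2)$. Choose $r$ so that this pair is $(qd_1,qa_1)$. Since
$$
(a_1k_1^2+qd_1k_2^2)(d_1k_1^2+qa_1k_2^2)\ge q(a_1+d_1)^2k_1^2k_2^2,
$$
the modified matrix is positive definite for $k\ne0$. It absorbs the cubic error. ∎

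## 4. Large-scale dynamics of the kinetic equation

In sections 4 to 6 we assume Hypothesis 2.1 and take $\varepsilon$ small. We work on the time interval $[0,\ell T]$, in one of two settings:

- **(I)** $\ell=1$, and $(\rho,\vartheta)$ is the solution of Theorem 2.1;
- **(II)** $\ell=1/\varepsilon$, $\rho=1$ and $\vartheta=0$.

The norms of $L^2(\mathbb T^2;\mathcal H)$ and $L^2(\mathbb T^2)$ are both written $\|\cdot\|$.

### 4.1 Moving frame and approximate solution

Let $\varphi$ be any Borel field, and $f^\varphi(t)$ the law of a walker steered by $\varphi$ with initial law $f^0(0)$. Write $f^\varphi=\rho\mu H$ in the variable $\omega=\theta-\vartheta$. The forward Kolmogorov equation becomes
$$
\partial_tH+\mathcal TH=\varepsilon^{-1}\big(\mathcal AH+\partial^*(F(\varphi-\vartheta)H)\big),\qquad H(0)=1, \tag{4.1}
$$
where
$$
F(u)=\lambda(\sin(u-\omega)+\sin\omega),\qquad\mathcal T=\tau(\vartheta+\omega)\cdot\nabla+\dot\vartheta\,\partial_\omega^*+\dot\rho/\rho .
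$$
Here the dot stands for $\partial_t+\tau(\vartheta+\omega)\cdot\nabla$.

For smooth $\varphi$, (3.1) gives $\frac d{dt}\|H\|^2\le C\varepsilon^{-1}\|H\|^2$, with $C$ independent of $\varphi$. If smooth fields converge almost everywhere to $\varphi$, the laws converge in total variation, by Girsanov's formula. Thus (4.1) always holds in distributions, with $H\in L^\infty_tL^2$.

We define the relative heading $u[H]=\arg(e^{-i\vartheta}J[\rho\mu H])$. The following lemma is proved in appendix B.

**Lemma 4.1.** *There is a smooth real $H^a$, with $\sup_{t,x}|H^a-1|\le C\varepsilon/\ell$, such that*
$$
\partial_tH^a+\mathcal TH^a=\varepsilon^{-1}\big(\mathcal AH^a+\partial^*(F(u[H^a])H^a)\big)+\mathcal R^a
$$
*and $\|H^a(0)-1\|+\int_0^{\ell T}\|\mathcal R^a\|\,dt\le Ce_\varepsilon$. In setting (I), $e_\varepsilon=\varepsilon^3$. In setting (II), $H^a=1$ and $e_\varepsilon=0$.*

### 4.2 The linear estimate

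**Proposition 4.2.** *Let $h\in L^\infty_tL^2$ solve*
$$
\partial_th+\mathcal Th=\varepsilon^{-1}\mathcal A(h-Pw_\varepsilon*h)+\partial^*G+\mathcal R \tag{4.2}
$$
*with $G\in L^2_tL^2$ and $\mathcal R\in L^1_tL^2$. Then $h$ is continuous in $L^2$ and, for $t\le\ell T$,*
$$
\|h(t)\|^2\le C\Big(\|h(0)\|^2+\ell\int_0^t\|G\|^2+\Big(\int_0^t\|\mathcal R\|\Big)^2\Big).
$$

**Proof:** For fixed $\varepsilon$, the equation and its adjoint propagate regularity in $C^\infty(\mathbb T^2;\mathcal S)$, since their commutators with derivatives are of first order with bounded coefficients. Weak solutions are then unique by duality. By density it suffices to treat smooth ones.

*Quantization.* For an operator-valued symbol $a(x,k)=\sum_le^{il\cdot x}a_l(k)$, let $\operatorname{Op}(a)$ have Fourier matrix elements $a_{\xi-\xi'}(\varepsilon(\xi+\xi')/2)$. Then $\operatorname{Op}(a)^*=\operatorname{Op}(a^*)$ and $\|\operatorname{Op}(a)\|\le\sum_l\sup_k\|a_l(k)\|$.

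From now on, $S,Q,V,L$ denote the symbols obtained by evaluating at $e^{-i\vartheta(t,x)}k$. Their derivatives in $(t,x)$ are angular derivatives in $k$. Hence the Fourier coefficients of $Q$, $\partial_tQ$ and $V$ decay rapidly in the norms of Proposition 3.3.

The wave packet transform
$$
\mathcal Wh(x,\zeta)=(\varepsilon/\pi)^{1/2}\sum_\xi e^{i\xi\cdot x-\varepsilon|\xi-\zeta|^2/2}\,\hat h(\xi)
$$
is an isometry into $L^2(\mathbb T^2\times\mathbb R^2;\mathcal H)$ and commutes with $\partial$. Expanding the integral shows that
$$
\iint\langle a(x,\varepsilon\zeta)\mathcal Wh,\mathcal Wh\rangle\,dx\,d\zeta=(\operatorname{Op}(\tilde a)h,h),
$$
where $\tilde a_l$ is $e^{-\varepsilon|l|^2/4}$ times the convolution of $a_l$ with the centred Gaussian of covariance $\frac\varepsilon2I$. So $\operatorname{Op}(\tilde a-a)$ is $O(\sqrt\varepsilon)$ for $a=S$, and $O(\varepsilon)$ for $a=V$. It follows that $\mathcal E=(\operatorname{Op}(S)h,h)$ is equivalent to $\|h\|^2$, and that
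$$
(\operatorname{Op}(V)h,h)\le2\alpha^2\|\partial h\|^2+C(\varepsilon/\ell)\|h\|^2 .
$$
In setting (II) there is in fact no error term, since all symbols are Fourier multipliers. We also have $(\operatorname{Op}(V)h,h)\le C\|h\|^2$. Averaging the two bounds with weights $1-\varepsilon/\ell$ and $\varepsilon/\ell$ gives
$$
(\operatorname{Op}(V)h,h)-2\alpha^2\|\partial h\|^2\le(\varepsilon/\ell)\big(C\|h\|^2-2\alpha^2\|\partial h\|^2\big). \tag{4.3}
$$

*Energy estimate.* The generator of (4.2) is $\varepsilon^{-1}\operatorname{Op}(L)-\dot\vartheta\partial_\omega^*$, up to multiplication by a bounded function. The term $\dot\vartheta\partial_\omega^*$ contributes $O(\|h\|^2)$ to $d\mathcal E/dt$. For the identity part of $S$ this follows by integration by parts, and for $Q$ from the boundedness of $Q\partial_\omega^*$. The term $\operatorname{Op}(\partial_tQ)$ is bounded too.

Next, $\operatorname{Op}(Q)\operatorname{Op}(L)-\operatorname{Op}(QL)$ has symbol
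$$
\sum_{l,l'}e^{i(l+l')\cdot x}\big[Q_l(k+\varepsilon l'/2)L_{l'}(k-\varepsilon l/2)-Q_l(k)L_{l'}(k)\big].
$$
The constant part $\mathcal A$ of $L$ cancels. The rest of $L$ is Lipschitz in $k$, and its linear growth is compensated by the decay of $\nabla_kQ$. So this operator is $O(\varepsilon)$.

All these errors vanish in setting (II). Using (3.5), (4.3) and the boundedness of $Q\partial^*$, we find in both settings
$$
\frac{d\mathcal E}{dt}\le\frac1\ell\big(C\|h\|^2-2\alpha^2\|\partial h\|^2\big)+C\|G\|(\|\partial h\|+\|h\|)+C\|\mathcal R\|\|h\|.
$$
Young's inequality and Gronwall's lemma conclude the proof. ∎

### 4.3 Stability under steering errors

Let $h=H-H^a$. By Lemma 4.1 and $\|w_\varepsilon\|\le C/\varepsilon$,
$$
\|h\|\le\varepsilon^2\quad\Longrightarrow\quad\|W[f^\varphi]-(\rho,c_1\rho\Omega)\|_\infty+\|f^\varphi-f^0\|_{L^1}\le C\varepsilon. \tag{4.4}
$$
Equation (4.1) has the form (4.2), so $h$ is continuous in time. We define the steering error and a norm by
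$$
\zeta=\big|e^{i\varphi}-e^{i\arg J[f^\varphi]}\big|,\qquad[\zeta]=\|\zeta\|+\varepsilon^2\sup_x|\zeta| .
$$

**Proposition 4.3.** *If $t\le\ell T$ and $\|h\|\le\varepsilon^2/\ell$ on $[0,t]$, then*
$$
\|h(t)\|^2\le Ce_\varepsilon^2+C\ell\varepsilon^{-2}\int_0^t[\zeta]^2 ,
$$
*with $C$ independent of $\varphi$.*

**Proof:** Put $\varepsilon'=\varepsilon/\ell$ and $h^\sharp=w_\varepsilon*|h|$, so that $\|h^\sharp\|\le\|h\|$ and $h^\sharp\le C\varepsilon'$. The oscillation of $\rho\Omega$ on a disc of radius $\varepsilon R$ is $O(\varepsilon')$. Hence
$$
e^{-i\vartheta}J[\rho\mu H^a]=c_1\rho+O(\varepsilon'),\qquad e^{-i\vartheta}J[\rho\mu h]=\rho\,w_\varepsilon*\langle e^{i\omega}h\rangle+O(\varepsilon'h^\sharp).
$$
Thus $u[H]$ and $u[H^a]$ are $O(\varepsilon')$, and their difference is $v+O(\varepsilon'h^\sharp)$, where $v=c_1^{-1}w_\varepsilon*\langle h,s\rangle$.

By (3.1), $\partial^*(\lambda v\cos\omega)=-\mathcal APw_\varepsilon*h$. So $h$ solves (4.2) with $\mathcal R=-\mathcal R^a$ and
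$$
\varepsilon G=F(\varphi-\vartheta)h+\big(F(\varphi-\vartheta)-F(u[H^a])\big)H^a-\lambda v\cos\omega .
$$
We have $F(0)=0$, $F'(0)=\lambda\cos\omega$ and $|F(\varphi-\vartheta)-F(u[H])|\le\lambda\zeta$. Therefore
$$
\varepsilon|G|\le C\varepsilon'(|h|+h^\sharp)+C\zeta(1+|h|),
$$
and $\|G\|\le C\ell^{-1}\|h\|+C\varepsilon^{-1}[\zeta]$. We apply Proposition 4.2 and Gronwall's lemma. ∎

## 5. Large-scale dynamics of the particle system

### 5.1 Two probabilistic tools

Let $\mathbb P$ be the law of the PTWA model. Let $\mathbb P'$ be the law obtained when all walkers are steered by another non-anticipating field $\varphi$, from the same initial law. Define the cost
$$
\mathcal K(t)=\frac1\varepsilon\int_0^t\sum_i|e^{i\varphi^N}-e^{i\varphi}|^2(t',X_i(t'))\,dt'.
$$
The martingale in Girsanov's exponent has bracket at most $\beta\mathcal K/2$. If $T_*$ is a bounded stopping time with $\mathcal K(T_*)\le\Lambda$, the density at time $T_*$ therefore has second moment at most $e^{\beta\Lambda/2}$. Hence
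$$
\mathbb P(E)\le e^{\beta\Lambda/4}\,\mathbb P'(E)^{1/2}\qquad\text{for }E\in\mathcal F_{T_*}. \tag{5.1}
$$

We also use Talagrand's inequality in the form of [Bo]. Let $\hat f$ be the empirical measure of $n$ independent samples from $f$. Let $Y=\sup_\Phi|\hat f(\Phi)-f(\Phi)|$ over a pointwise separable class with $|\Phi|\le a$ and $f(\Phi^2)\le v$. Then
$$
Y\le2\,\mathbb EY+C\sqrt{vr/n}+Car/n\qquad\text{with probability at least }1-e^{-r}. \tag{5.2}
$$

### 5.2 Splitting the population

Let $f^{(1)}$ and $f^{(2)}$ be the empirical probability measures of the first $\lfloor N/2\rfloor$ walkers and of the others. In this section
$$
\varphi=\arg J[f^{(1)}].
$$
We apply section 4 to each realization of this field. Then $f^\varphi$, $h$ and $\zeta$ are adapted functionals of the first group. Under $\mathbb P'$ the first group is autonomous. Conditionally on its paths, the other walkers are independent, with law $f^\varphi(t)$ at time $t$.

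Let $4\log N\le q\le cN\varepsilon^9\ell^{-5}$, and set
$$
\eta=C_1\Big(\frac q{N\varepsilon^2}\Big)^{1/2},\quad\Lambda=C_2\frac{N\eta^2\ell}\varepsilon,\quad\delta=C_3\Big(\frac\Lambda N\Big)^{1/2},\quad b=C_4\Big(e_\varepsilon+\frac{\ell\delta}\varepsilon\Big).
$$
The constants $C_1,\dots,C_4\ge1$ will be chosen large, in this order. Then $c$ and $\varepsilon$ are taken so small that $b\le\varepsilon^2/\ell$. In particular $\eta\le\delta\le\varepsilon^3$.

Call a time *regular* if $\|h\|\le b$ and
$$
|W[f^{(j)}]-W[f^N]|\le\eta(1+\rho^N)\quad\text{for all }x\text{ and }j=1,2, \tag{5.3}
$$
$$
\big[\,W[f^{(2)}]-W[f^\varphi]\,\big]\le\delta. \tag{5.4}
$$
At a regular time, (4.4) and (5.4) bound $\rho[f^{(2)}]$, and (5.3) then bounds $\rho^N$. All the fluxes are within $C\varepsilon$ of $c_1\rho\Omega$, hence bounded away from zero. Consequently
$$
\rho^N\le C,\qquad|e^{i\varphi^N}-e^{i\varphi}|\le C\eta,\qquad[\zeta]+\big[\,W[f^N]-W[f^\varphi]\,\big]\le C\delta, \tag{5.5}
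$$
with $C$ independent of $C_1,\dots,C_4$.

**Proposition 5.1.** *With $\mathbb P$-probability at least $1-e^{-q}$, the irregular times in $[0,\ell T]$ have measure at most $2N^{-2}$. Each given time is regular with probability at least $1-e^{-q}$.*

**Proof:** *Sampling.* Fix $t$. Under $\mathbb P$ the walkers are exchangeable, so we may regard each group as a sample without replacement from the whole configuration. For fixed $x$, the vectors $w_\varepsilon(x-X_i)(1,\tau(\Theta_i))$ are bounded by $C\varepsilon^{-2}$ and have mean square at most $C\varepsilon^{-2}\rho^N(x)$. Bernstein's inequality remains valid without replacement [Ho, Theorem 4]. Discs cut out at most $CN^3$ subsets of $N$ points. So (5.3) fails with probability at most
$$
CN^3\exp(-cN\varepsilon^2\eta^2)\le e^{-3q}
$$
if $C_1$ is large. Let $E_1$ be the event that it fails on a set of times of measure greater than $N^{-2}$. By Fubini's theorem and Markov's inequality, $\mathbb P(E_1)\le e^{-2q}$.

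*Conditional concentration.* Fix $t$, work under $\mathbb P'$, condition on the first group, and suppose $\|h(t)\|\le b$. We apply (5.2) to the two parts of the norm in (5.4).

For the $L^2$ part, the class consists of the functions $(w_\varepsilon*g)(x)\cdot(1,\tau(\theta))$ with $\|g\|\le1$. They are bounded by $C/\varepsilon$. Their second moments are at most $2\int\rho[f^\varphi]|g|^2\le C$. A variance computation gives $\mathbb EY\le C\varepsilon^{-1}N^{-1/2}$.

For the uniform part, after multiplication by $\varepsilon^2$, the class consists of indicators of discs times fixed bounded functions. Symmetrization and the count of subsets give $\mathbb EY\le C(\log N/N)^{1/2}$.

Now $\varepsilon^{-2}q\le\Lambda\le N\varepsilon^2$. Given any constant $C_*$, we can therefore choose $C_3$ so that
$$
\mathbb P'\big(\|h(t)\|\le b\text{ and (5.4) fails at }t\big)\le e^{-C_*\Lambda}. \tag{5.6}
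$$

*Change of measure.* Let $T_*$ be the first time at which $\|h\|=b$, or $\mathcal K=\Lambda$, or $t=\ell T$. Let $E_2\in\mathcal F_{T_*}$ be the event that (5.4) fails on a subset of $[0,T_*]$ of measure greater than $N^{-2}$. By (5.6), Markov's inequality and (5.1), $\mathbb P(E_2)\le e^{-2q}$ if $C_*$ is large. The same bound holds, for a given $t$, for the event that $t\le T_*$ and (5.4) fails at $t$.

Outside $E_1\cup E_2$, the bounds (5.5) hold on $[0,T_*]$ except for a set of measure $2N^{-2}$, on which we use the trivial bounds. With Proposition 4.3 this gives
$$
\mathcal K(T_*)\le CN\eta^2\ell/\varepsilon<\Lambda,\qquad\|h(T_*)\|\le C(e_\varepsilon+\ell\delta/\varepsilon)<b,
$$
if $C_2$ and $C_4$ are large. Hence $T_*=\ell T$, and both assertions follow. ∎

**Proof of Theorem 2.1:** Take setting (I) and $q=cN\varepsilon^9$. At a regular time, (4.4) and (5.5) give the bounds on $\rho^N$ and $J^N$.

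For $\Phi$ we repeat the same steps with Hoeffding's inequality. Sampling gives $|(f^N-f^{(2)})(\Phi)|\le\eta$. Conditional independence and (5.1) give $|(f^{(2)}-f^\varphi)(\Phi)|\le\delta$ on $\{t\le T_*\}$. Each bound fails with probability at most $e^{-2q}$. Finally, (4.4) controls $(f^\varphi-f^0)(\Phi)$. ∎

## 6. Fluctuations of the uniform school

This section proves Theorem 2.2. We use setting (II) with $T=t$ and $q=4\log N$. We regard $\mu$ as a measure on the whole phase space and put $g^N=f^N-\mu$. The notation $a\lesssim a'$ means $a\le C(\log N)^Ca'$. Thus $b^2\lesssim\varepsilon^{-8}/N$.

### 6.1 Comparison with independent walkers

At a regular time, (5.5) gives $|J^N-c_1|\le w_\varepsilon*|h|+Cb$ everywhere. Moreover $f^N(w_\varepsilon*|h|^2)=\int\rho^N|h|^2\le Cb^2$. At other times $|J^N|\le C\varepsilon^{-2}$. So, with probability tending to one,
$$
\frac1\varepsilon\int_0^{t/\varepsilon}f^N(|J^N-c_1|^2)\,dt'\lesssim\frac{\varepsilon^{-10}}N. \tag{6.1}
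$$

Now let $\mathbb P'$ correspond to the field $\varphi\equiv0$. Since $|e^{i\varphi^N}-1|\le2|J^N-c_1|/c_1$, the total cost is less than $\Lambda'=C\varepsilon^{-10}\log N$ with $\mathbb P$-probability tending to one.

Under $\mathbb P'$ the walkers are independent, with law $\mu$ at all times. For a bounded function $\Phi$, a bounded kernel $\mathcal B$ and $r\ge1$, we have with probability at least $1-Ce^{-r}$
$$
|g^N(\Phi)|\le C\sqrt{\frac{\mu(\Phi^2)r}N}+C\|\Phi\|_\infty\frac rN,\qquad|(g^N\otimes g^N)(\mathcal B)|\le C\|\mathcal B\|_\infty\frac rN. \tag{6.2}
$$
The first bound is Bernstein's inequality. The second is the exponential inequality for bounded canonical $U$-statistics of order two [AG, Proposition 2.3]; the diagonal contributes $O(\|\mathcal B\|_\infty/N)$.

Take $r=C_*\Lambda'$, stop when the cost reaches $\Lambda'$, and apply (5.1) as before. For deterministic time-dependent $\Phi$ and $\mathcal B$, the following then holds with $\mathbb P$-probability tending to one: (6.2) is valid with $r\lesssim\varepsilon^{-10}$ at the final time, and at all times outside a set of measure $N^{-2}$. This set contributes negligibly to the integrals below.

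Choose a smooth $\chi_\varepsilon$, with $0\le\chi_\varepsilon\le1$ and $|\nabla\chi_\varepsilon|\le C\varepsilon^{-9}$, which equals $1_U$ outside a set of measure $C\varepsilon^9$. By (6.2), $\varepsilon\sqrt N\,g^N(1_U-\chi_\varepsilon)\to0$ in probability at time $t/\varepsilon$. It remains to study $g^N(\chi_\varepsilon)$.

### 6.2 The martingale decomposition

Let $\Phi(r,x,\theta,\kappa)$ solve the adjoint linearized equation
$$
\partial_r\Phi=(\mathcal A^*+\varepsilon\tau\cdot\nabla)\Phi+a\,s,\qquad a=-c_0^{-2}\,w_\varepsilon*\langle\Phi,\mathcal As\rangle,\qquad\Phi(0)=\chi_\varepsilon. \tag{6.3}
$$
Its Fourier coefficients are $\hat\chi_\varepsilon(\xi)e^{rL_{\varepsilon\xi}^*}1$. Proposition 3.3 gives $\|\Phi\|\le C$, hence $\|a\|_\infty\le C/\varepsilon$. The operator $\mathcal A^*+\varepsilon\tau\cdot\nabla$ is a Markov generator, and the equation commutes with $\nabla$. For $r\le t/\varepsilon^2$, the maximum principle therefore gives
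$$
\|\Phi\|_\infty\le C\varepsilon^{-3},\qquad\varepsilon\|\nabla\Phi\|_\infty\le C\varepsilon^{-11}.
$$

We also have $\|\partial e^{r\mathcal A^*}g\|_\infty\le Cr^{-1/2}\|g\|_\infty$ for $r\le1$, by the coupling argument of [GW]. Indeed, adding $d\,r'(1-r'/r)^2$ to the angle at time $r'$ shifts the initial curvature by $d$ and preserves the final state. It changes the drift by $O(d/r)$, so the relative entropy is $O(d^2/r)$, and Pinsker's inequality applies. Duhamel's formula on the last unit of time, together with $\partial e^{r\mathcal A^*}\chi_\varepsilon=0$, now gives
$$
\|\partial\Phi\|_\infty\le C\varepsilon^{-11}. \tag{6.4}
$$

Let $\Psi(t')=\Phi(t/\varepsilon^2-t'/\varepsilon)$. The mean $\mu(\Psi)$ is constant, and Itô's formula yields
$$
g^N(t/\varepsilon)(\chi_\varepsilon)=g^N(0)(\Psi(0))+\frac1\varepsilon\int_0^{t/\varepsilon}f^N\big(F(\varphi^N)\partial\Psi-as\big)\,dt'+\mathcal M,
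$$
where $\mathcal M$ is the terminal value of a continuous martingale. The first term has variance at most $C/N$, so it vanishes after multiplication by $\varepsilon\sqrt N$.

For the drift, write $F(\varphi^N)=\lambda v\cos\theta+O(|J^N-c_1|^2)$, where
$$
v(x)=c_1^{-1}\operatorname{Im}J^N(x)=c_1^{-1}\int w_\varepsilon(x-x')\sin\theta'\,dg^N .
$$
By (3.1) and the definition of $a$, we have $\mu(\lambda v\cos\theta\,\partial\Psi)=f^N(as)$. The linear terms cancel, and the integrand is
$$
g^N(\lambda v\cos\theta\,\partial\Psi)+O\big(\varepsilon^{-11}f^N(|J^N-c_1|^2)\big).
$$
The first term is $(g^N\otimes g^N)(\mathcal B)$ for a deterministic kernel with $\|\mathcal B\|_\infty\le C\varepsilon^{-13}$. By (6.1) and (6.2), the total drift is $\lesssim\varepsilon^{-25}/N$. It too vanishes after multiplication by $\varepsilon\sqrt N$.

The bracket of $\varepsilon\sqrt N\mathcal M$ is $2\alpha^2\varepsilon\int_0^{t/\varepsilon}f^N(|\partial\Psi|^2)\,dt'$. By (6.2) and (6.4), replacing $f^N$ by $\mu$ produces an error $\lesssim\varepsilon^{-27}N^{-1/2}$. This tends to zero because $\gamma<1/54$. What remains is
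$$
\sum_\xi|\hat\chi_\varepsilon(\xi)|^2\,\Xi_\varepsilon(\xi),\qquad\Xi_\varepsilon(\xi)=2\alpha^2\varepsilon^2\int_0^{t/\varepsilon^2}\big|\partial e^{rL_{\varepsilon\xi}^*}1\big|^2dr .
$$

### 6.3 The limiting variance

Solutions of $\partial_rg=L_k^*g$ satisfy
$$
\partial_r|g|^2+2\alpha^2|\partial g|^2\le C|g|^2 .
$$
So $\Xi_\varepsilon(\xi)$ is bounded uniformly in $\varepsilon$ and $\xi$. Since $\chi_\varepsilon\to1_U$ in $L^2$, it suffices to find its limit for fixed $\xi$.

By (3.3) and the same inequality, the component $(I-\Pi_{\varepsilon\xi}^*)1$ does not contribute to the limit. The other component has coordinates $(1,0)+O(\varepsilon)$ in the basis $(e_1^*,e_2^*)$, and evolves by the matrix $M^*$. Since $\partial e_1^*\to0$ and $\alpha^2|\partial e_2^*|^2\to c_0^2/D$,
$$
\Xi_\varepsilon(\xi)=\frac{2c_0^2}D\int_0^t\big|\big(e^{rM(\varepsilon\xi)/\varepsilon^2}\big)_{12}\big|^2dr+o(1).
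$$
If $\xi_2=0$, the matrix $M$ is diagonal and the limit is zero. Otherwise, by (3.4), the entry equals
$$
\frac{c_0\xi_2}{c_+-c_-}\Big(e^{-irc_+/\varepsilon-r\nu_+}-e^{-irc_-/\varepsilon-r\nu_-}\Big)+O(\varepsilon).
$$
The cross term in its squared modulus oscillates and disappears in the limit. As $(c_+-c_-)^2=(c_1-c_2)^2\xi_1^2+4c_0^2\xi_2^2$, we obtain (2.3).

The bracket thus converges in probability to the announced variance. The central limit theorem for continuous martingales ends the proof of Theorem 2.2. ∎

## 7. Stable and unstable schools

**Proof of Theorem 2.3 (i):** All constants in this proof are independent of $R\ge1$. Put $e=1-m(k)$.

Suppose first that $e\le e_0$, with $e_0$ small. Then $|k|^2\le Ce/R^2$ by (3.2). Perturbation theory and parity give
$$
\begin{aligned}
M_{11}&=-ic_1k_1-D'k_1^2+O(k_2^2+|k_1|^3),\\
M_{22}&=-ic_2k_1-c_0^2e/D+O(e^2+|k|^2),\\
M_{12},\,M_{21}&=k_2\big(-ic_0+O(e+|k|)\big).
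\end{aligned}
$$
For the first line, note that when $k_2=0$ the even functions form an invariant subspace on which $P=0$. Along $y'=My$ we deduce
$$
\frac d{dt}\frac{|y|^2}2\le\Big(-\frac{D'}2k_1^2+Ck_2^2\Big)|y_1|^2+\Big(-\frac{c_0^2}De+C(e^2+|k|^2)\Big)|y_2|^2,
$$
$$
\frac d{dt}\,k_2\operatorname{Im}(y_2\bar y_1)\le-\frac{c_0}2k_2^2|y_1|^2+C(e^2+|k|^2)|y_2|^2 .
$$
Add a fixed large multiple of the second functional to the first. If $e_0$ and $1/R$ are small, the sum is equivalent to $|y|^2$ and its derivative is at most $-c|k|^2|y|^2$. With (3.3), all eigenvalues satisfy $\operatorname{Re}z\le-c|k|^2$.

Next let $m\in[-1,1-e_0]$. By compactness and (3.3), for $|k|\le k_0$ small, only one eigenvalue of $L_{k,m}$ lies in $\operatorname{Re}z>-c$. On mean-zero functions, $(-L_{0,m})^{-1}=(I-mP)^{-1}(-\mathcal A)^{-1}$. Second order perturbation theory gives, uniformly in $m$,
$$
z=-ic_1k_1-D'k_1^2-\frac D{1-m}k_2^2+O(|k|^3).
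$$
So $\operatorname{Re}z\le-c|k|^2$, after decreasing $k_0$.

Finally, for $|k|\ge k_0$, (3.2) gives $|m||k|\le CR^{-3/2}k_0^{-1/2}$. Lemma 3.2 applies when $R$ is large. ∎

Part (ii) uses a bound uniform in the noise, which is proved in appendix C.

**Lemma 7.1.** *For odd $h\in\mathcal S$, we have $|h|\le C|\mathcal Ah|$ and $|h|\le C|\mathcal A^*h|$, where $C$ depends only on $\lambda$.*

**Proof of Theorem 2.3 (ii):** Let $g$ be the odd solution of $-\mathcal Ag=(\cos\omega-c_2)s$. The definition of $c_2$ gives $Pg=0$. On the axis $k_2=0$, the odd eigenvector can be taken to be $s-ik_1g+O(k_1^2)$. Since $m=1-R^2k_1^2/8+O(k_1^4)$, pairing the second order equation with $\psi$ gives the eigenvalue
$$
-ic_2k_1-\Big(\nu_0+\frac{c_0^2R^2}{8D}\Big)k_1^2+O(|k_1|^3),\qquad\nu_0=\frac{\langle g,(\cos\omega-c_2)\psi\rangle}D .
$$
As $\nu_0$ does not depend on $R$, it suffices to prove that $\nu_0<0$.

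Let $\beta\to\infty$ with $\lambda$ fixed, and put $v=\sqrt\beta\,s$ and $p=\kappa/\sigma$. By Laplace's method, the moments of $(v,p)$ are those of a standard Gaussian vector up to $O(1/\beta)$. Also $2\beta(1-\cos\omega)=v^2+O(1/\beta)$ in every $L^r(\mu)$, $r<\infty$. On polynomials in $(v,p)$,
$$
\mathcal A=\mathcal A_\infty+\sqrt\lambda(1-\cos\omega)p\,\partial_v,\qquad\mathcal A_\infty=\sqrt\lambda(v\partial_p-p\partial_v)+\lambda(\partial_p^2-p\partial_p).
$$
The adjoints are obtained by changing $p$ into $-p$. Since $\mathcal A_\infty^*(v+p/\sqrt\lambda)=-v$, Lemma 7.1 gives $\sqrt\beta\,\psi=v+p/\sqrt\lambda+O(1/\beta)$ in $\mathcal H$. Hence
$$
\beta D=1+O(1/\beta),\qquad2\beta(c_2-\cos\omega)=v^2-3+O(1/\beta).
$$

Let $H_2(v)=v^2-1$ and $H_3(v)=v^3-3v$. One checks that
$$
g_\infty=\frac{2\lambda+5}{3(2\lambda+1)}H_3(v)-\frac{H_2(v)p}{\sqrt\lambda}+\frac{2vH_2(p)}{2\lambda+1}-\frac{2H_3(p)}{3\sqrt\lambda(2\lambda+1)}
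$$
solves $-\mathcal A_\infty g_\infty=H_3(v)$. By Lemma 7.1 again, $-2\beta^{3/2}g=g_\infty+O(1/\beta)$ in $\mathcal H$.

The multiplier $2\beta(c_2-\cos\omega)$ is $O(\beta)$ in $L^\infty$, so the product of the two errors in $\mathcal H$ is negligible. Taking a Gaussian expectation,
$$
4\beta^2\nu_0\longrightarrow\mathbb E\Big[g_\infty\,(v^2-3)\Big(v+\frac p{\sqrt\lambda}\Big)\Big]=\frac{2(2\lambda+5)}{2\lambda+1}-\frac2\lambda=\frac{2(2\lambda^2+3\lambda-1)}{\lambda(2\lambda+1)} .
$$
This is negative exactly when $\lambda<(\sqrt{17}-3)/4$. ∎

## 8. Conclusion

Under linear stability, the macroscopic equations of the PTWA model and the giant density fluctuations of a uniform school have been derived from the individual dynamics. Stability is guaranteed by a large perception radius. With slow curvature relaxation, weak noise and a short radius, the school has a negative longitudinal viscosity, which system (2.2) does not detect.

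The exponents $9$ and $54$ are not expected to be optimal. In both limits the number of neighbours diverges. When it stays bounded, the fluctuations should become nonlinear, with the anomalous exponents discussed in [TT, CGGR], and our method does not reach that regime. We have not studied the nonlinear evolution of an unstable school.

## Appendix A: proofs of section 3

We start from the corrector of [DMS]. Let $\mathsf E$ be the Gaussian average in $\kappa$, and set
$$
\Delta=\partial_\omega^*\partial_\omega,\qquad \mathcal Z=(1+\Delta)^{-1}\partial_\omega^*\mathsf E\partial,\qquad Q_*=\mathcal Z+\mathcal Z^* .
$$
The operators $\mathsf E\partial$, $\mathsf E\partial\kappa$ and $\mathsf E\partial^2$ are bounded, and
$$
\mathsf E\mathcal A=\sigma^2\partial_\omega^*\mathsf E\partial,\qquad\mathsf E\partial\mathcal A=-\partial_\omega\mathsf E\partial\kappa+\lambda s\,\mathsf E\partial^2-\lambda\mathsf E\partial .
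$$
It follows that $Q_*\in\mathcal C$, that $|\mathcal Zh|\le C|\partial h|$, and that $|\langle\mathcal Ah,\mathcal Zh\rangle|\le C|\partial h|^2$. Moreover $\mathcal Z\mathcal A\mathsf E=-(1+\Delta)^{-1}\Delta\mathsf E$, and the range of $\mathcal Z$ consists of mean-zero functions of $\omega$. The Poincaré inequalities in $\omega$ and $\kappa$ give
$$
\operatorname{Re}\langle Q_*\mathcal Ah,h\rangle\le-c|h-\langle h\rangle|^2+C|\partial h|^2 .
$$
Also $|\langle Q_*(k\cdot\tau\,h),h\rangle|\le C|k||\partial h||h|$. For all small $\delta$ and all real $k$, we obtain
$$
2\operatorname{Re}\langle(I+\delta Q_*)(\mathcal A-ik\cdot\tau)h,h\rangle\le-\alpha^2|\partial h|^2-c\delta|h-\langle h\rangle|^2+C\delta^2|k|^2|h|^2. \tag{A.1}
$$

**Proof of Lemma 3.1:** For small $\delta$, (A.1) provides finitely many $\chi_j\in\mathcal S$ such that
$$
2\operatorname{Re}\langle(I+\delta Q_*)Lh,h\rangle\le-c|h|^2+\sum_j|\langle h,\chi_j\rangle|^2 .
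$$
So $L$ is a finite rank perturbation of the generator of an exponentially decaying semigroup. Its semigroup is therefore quasi-compact. As $L$ has no eigenvalue in $\operatorname{Re}z\ge0$, this semigroup decays exponentially [EN, section V.3].

The functions $\chi_j(r)=e^{rL^*}\chi_j$ then decay exponentially in all graph norms, hence in $\mathcal S$. Take
$$
Q=\delta Q_*+\sum_j\int_0^\infty\langle\cdot,\chi_j(r)\rangle\chi_j(r)\,dr .
$$
The added operator is nonnegative, lies in $\mathcal C$, and contributes $-\sum_j|\langle h,\chi_j\rangle|^2$. ∎

**Proof of Lemma 3.2:** Put $\tilde\tau=\tau-\langle\tau\rangle$, $a=\langle h\rangle$ and $j=\langle h,k\cdot\tilde\tau\rangle$. Along $h'=(\mathcal A-ik\cdot\tau)h$, for $|k|\ge k_0$,
$$
j'=-ia|k\cdot\tilde\tau|^2+O(|k|^2|h-a|),\qquad a'=O(|k||h|),\qquad j=O(|k||h-a|).
$$
Hence $\frac d{dt}\operatorname{Im}(j\bar a)\le-c|k|^2|a|^2+C|k|^2|h-a|^2$. Define
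$$
\langle Q(k)h,h\rangle=d^2|k|^{-2}\langle Q_*h,h\rangle+d^3|k|^{-4}\operatorname{Im}(j\bar a).
$$
For $d$ small, (A.1) shows that the derivative of $\langle(I+Q)h,h\rangle$ is at most $-\alpha^2|\partial h|^2-c|k|^{-2}|h|^2$. By (3.1), the remaining term $-m\mathcal AP$ of $L_{k,m}$ contributes at most $C|m||h|(|\partial h|+|k|^{-2}|h|)$. This is absorbed when $|m||k|$ is small. ∎

## Appendix B: proofs of section 4

**Proof of Lemma 4.1:** Setting (II) is immediate. In setting (I), write $H^a=1+\varepsilon G$, with $G$ bounded in $\mathcal X=C^\infty(\mathbb T^2;\mathcal S)$. On smooth functions, convolution with $w_\varepsilon$ equals $1+\varepsilon^2R^2\Delta_x/8+O(\varepsilon^4)$. Taylor's formula gives
$$
\mathcal R^a=\varepsilon\partial_tG-L_0G+\mathcal T1-\varepsilon\mathcal F_0(t,G)-\varepsilon^2\mathcal F_1(t,G)+O(\varepsilon^3).
$$
The maps $\mathcal F_j$ are continuous polynomials on $\mathcal X$, smooth in $t$. The first one has the form
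$$
\mathcal F_0(t,G)=-\mathcal TG+\mathcal Q(G,G)+g(t),
$$
where $g$ is known and $\mathcal Q$ is the quadratic part at $H=1$ of the local operator
$$
H\mapsto\mathcal AH+\partial^*\big(F(\arg\langle e^{i\omega}H\rangle)H\big).
$$
This operator vanishes on all the functions $(1+a)\mu(\omega-a',\kappa)/\mu(\omega,\kappa)$. Their tangent space at $1$ is $\ker L_0$. Differentiating twice along this family gives
$$
\Pi\mathcal Q(\Pi G,\Pi G)=0. \tag{B.1}
$$

We take $G=G_0+\varepsilon G_1+\varepsilon^2G_2+B_0(t/\varepsilon)+\varepsilon B_1(t/\varepsilon)$, with
$$
\begin{aligned}
L_0G_0&=\mathcal T1,\\
L_0G_1&=\partial_tG_0-\mathcal F_0(t,G_0),\\
L_0G_2&=\partial_tG_1-\partial_G\mathcal F_0(t,G_0)G_1-\mathcal F_1(t,G_0).
\end{aligned}
$$
Each equation determines $(I-\Pi)G_j$ in $\mathcal X$, provided its right side is annihilated by $\Pi$. Since $\mathcal T1=\beta s\dot\vartheta+\dot\rho/\rho$, the first of these conditions is exactly (2.2).

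The other two conditions are evolution equations for $\Pi G_0$ and $\Pi G_1$. Both are linear, the first because of (B.1). In the basis $(1,s/c_0)$, their principal part is $\partial_t+A(\Omega\cdot\nabla,\Omega^\perp\cdot\nabla)$, which is symmetric hyperbolic. They therefore have smooth solutions on $[0,T]$ for any smooth initial data. We take $\Pi G_0(0)=0$ and $\Pi G_2=0$.

The first initial layer is $B_0(r)=-e^{rL_0}G_0(0)$. It decays exponentially in $\mathcal X$, by (3.3) applied to all graph norms. The second solves
$$
\partial_rB_1=L_0B_1+q(r),\qquad q=\mathcal F_0(0,G_0(0)+B_0)-\mathcal F_0(0,G_0(0)),
$$
with $\Pi B_1(r)=-\int_r^\infty\Pi q$ and $(I-\Pi)B_1(0)=-(I-\Pi)G_1(0)$. It also decays exponentially. Finally we choose $\Pi G_1(0)=-\Pi B_1(0)$.

Then $H^a(0)=1+O(\varepsilon^3)$ and $\mathcal R^a=O\big(\varepsilon^3+\varepsilon(t+\varepsilon)e^{-ct/\varepsilon}\big)$, whose time integral is $O(\varepsilon^3)$. ∎

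## Appendix C: proofs of section 7

**Proof of Lemma 7.1:** We may take $h$ real. The two statements are exchanged by $\kappa\to-\kappa$. We keep the notation $\mathsf E$ and $\Delta$ of appendix A.

An odd function $q(\omega)$ vanishes at $0$ and $\pi$. The ground state inequality on $(0,\pi)$ gives $|q'|^2\ge\langle(\Delta\chi/\chi)q,q\rangle$ for positive $\chi$. The choices $\chi=\sin(\omega/2)$ and $\chi=e^{-\beta\cos\omega/2}$ give, respectively,
$$
\Delta\chi/\chi\ge\tfrac\beta2(1+\cos\omega),\qquad\Delta\chi/\chi\ge-\tfrac\beta2\cos\omega .
$$
Averaging the two, we get $|q'|^2\ge\beta|q|^2/4$.

By (3.1) and the Gaussian Poincaré inequality,
$$
\lambda|h-\mathsf Eh|^2\le|\mathcal Ah||h|. \tag{C.1}
$$
Let $q$ be the odd solution of $\Delta q=\mathsf Eh$. Then $|q'|\le2\sigma\lambda^{-1/2}|\mathsf Eh|$, and
$$
|q''|^2=|\Delta q|^2-\beta\langle\cos\omega\,q',q'\rangle\le5|\mathsf Eh|^2 .
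$$
Now pair $h$ with
$$
\mathcal A^*(\kappa q')=-\sigma^2\mathsf Eh+(\kappa^2-\sigma^2)q''-\lambda\kappa q' .
$$
The last two terms are annihilated by $\mathsf E$. Dividing by $\sigma^2|\mathsf Eh|$ gives $|\mathsf Eh|\le C(|\mathcal Ah|+|h-\mathsf Eh|)$, with $C$ depending only on $\lambda$. Together with (C.1), this proves the lemma. ∎
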